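\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}

\title{Bilateral estimates and computability\\ of the logarithmic volume of braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v$ be the limit, as $n\to\infty$, of the logarithmic volume of the braid
group $B_n$ in the Artin generators. We prove that $5.1<e^v\le 17/3$, in place
of the known estimate $4\le e^v\le 7$. We also prove that
$0<v-v(B_n)\le 6/(n-4)$ for $n\ge5$, and that $v$ is a computable number.
\end{abstract}

\tableofcontents

\section{Introduction}

The number of different braids on $n$ strings which can be drawn with $K$
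crossings grows exponentially in $K$ when $n\ge3$. The exponent $v(B_n)$ is
called the logarithmic volume of the braid group. It measures the topological
information carried by one crossing, and it enters the theory of random walks on
$B_n$ and the statistics of entangled directed polymers \cite{VNB,FHN}. For three
strings the growth series was found by Sabalka \cite{Sab}, and $v(B_3)=\log2$.
Already for four strings, the extensive computations of Fromentin \cite{Fro} did
not suggest a formula.

Vershik, Nechaev and Bikbov \cite{VNB} discovered that $v(B_n)$ stays bounded
when the number of strings grows. They compared $B_n$ with the locally free
group, in which only the commutation relations are kept, and obtained
\cite[Theorem 8]{VNB}
$$
\tfrac12\log7<v(B_n)\le\log7,\qquad \log2<v(B_n^+)\le\log4\qquad(n\gg1),
$$
where $B_n^+$ is the semigroup of positive braids. The case of the semigroup has
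since been settled by Flores and Gonz\'alez-Meneses \cite{FG}: the limit is
$\log3.2336\ldots$ For the group, Alekseev and Mamedov \cite{AM} showed that
alternating braids give a copy of the locally free semigroup. Thus the limit
$v=\lim v(B_n)$ satisfies $\log4\le v\le\log7$. These are the best estimates
known to us, and both come from locally free objects.

In this paper we work in the braid group itself and prove that
$$
\log5.1<v\le\log\frac{17}{3}=\log5.66\ldots
$$
We do not find a closed expression for $v$. We show, however, that finite counts
determine it with an explicit error. If $V(B_n,K)$ is the number of braids of
length $K$, then for every $n\ge5$
$$
0<v-v(B_n)\le\frac6{n-4},\qquad
\left|\,v-\frac{\log V(B_n,n^2)}{n^2}\right|\le\frac6{n-4}.
$$

The estimate from above refines the normal form used in \cite{VNB} by excluding
subwords which the braid relation can rewrite. For positive braids, forbidden
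continuations of lexicographic representatives were studied in \cite{GG}. The
other results use Artin's action on the free group \cite{Art} and Dehornoy's
trichotomy \cite{Deh,DDRW}. The idea of following an end letter of a reduced word
under this action is due to Larue \cite{Lar}. Inserting separating elements to
make products distinct is a familiar device in the study of growth (see, for
example, \cite{FS,Fuj}). What we need here are separators whose length is
controlled as $n\to\infty$. All numerical inequalities below can be checked by
hand.

\section{Definitions and formulation of the problems}

\begin{definition}[Braid group]
The group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$ and relations
$$
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|\ge2).
$$
The length of a braid is the least length of a word in the letters
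$\sigma_i^{\pm1}$ which represents it. The number $i$ is the index of the letter
$\sigma_i^{\pm1}$.
\end{definition}

Any $k$ consecutive generators generate a copy of $B_{k+1}$. We write $B_\infty$
for the union of the groups $B_n$. The \emph{mirror} automorphism is given by
$\sigma_i\mapsto\sigma_i^{-1}$, and the \emph{shift} $\sh$ by
$\sigma_i\mapsto\sigma_{i+1}$.

\begin{definition}[Logarithmic volume]
For $n\ge2$ let $V(B_n,K)$ be the number of elements of $B_n$ of length $K$. Put
\begin{equation}\label{vol}
v(B_n)=\lim_{K\to\infty}\frac{\log V(B_n,K)}K=\inf_{K\ge1}\frac{\log V(B_n,K)}K,
\qquad W_n(z)=\sum_{K\ge0}V(B_n,K)z^K .
\end{equation}
\end{definition}

The limit equals the infimum by submultiplicativity. Consequently, for $z>0$ the
series $W_n(z)$ converges exactly when $z<e^{-v(B_n)}$. The limit does not change
if we count the elements of length at most $K$. Hence $v(B_n)\le v(B_{n+1})$, and
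we can put
$$
v=\lim_{n\to\infty}v(B_n)=\sup_n v(B_n).
$$
We consider two problems.

\medskip\noindent
{\bf 1. The value of $v$.} We estimate $v$ from above in Section \ref{above} and
from below in Section \ref{below}.

\medskip\noindent
{\bf 2. The passage to the limit.} The number $v$ is a supremum over $n$ of infima
over $K$, so its definition gives no way to approximate it from either side. In
Section \ref{limit} we bound the error in both limits.

\section{Logarithmic volume: the estimate from above}\label{above}

Fix $n$. All words in this section are written in the generators of $B_n$.

\begin{definition}
A word is normal if no word representing the same braid is shorter, or has the
same length and a lexicographically larger sequence of indices. An $i$-word is a
normal word which begins with $\sigma_i^{\pm1}$ and has no letter of index less
than $i$.
\end{definition}

Every braid has a normal representative. Subwords (made of consecutive letters)
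and mirror images of normal words are normal. In a normal word a letter of index
$i$ cannot be followed by a letter of index greater than $i+1$, since the two
could be exchanged. Write $a=\sigma_i$ and $b=\sigma_{i+1}$. Then every $i$-word
has the form
\begin{equation}\label{iword}
a^{k_1}w_1a^{k_2}w_2\cdots a^{k_r}w_r,\qquad k_j\ne0,
\end{equation}
where $w_1,\dots,w_{r-1}$ are $(i+1)$-words and $w_r$ is an $(i+1)$-word or is
empty. We say that the word has \emph{type I} if $r=1$, \emph{type II} if $r=2$
and $w_2$ is empty, and \emph{type III} otherwise.

\begin{lemma}\label{forb}
Let $U$ be a possibly empty word in letters of index at least $i+2$. Let $m,l,k$
be nonzero integers, and suppose that either $s=-1$ or $s=m=1$. Then the
following words are not normal:
\begin{itemize}
\item[(i)] $a\,b^mU\,a^s$;
\item[(ii)] $a\,b^mU\,b^la^kb^s$, where $k=s$ or $l=-s$.
\end{itemize}
\end{lemma}

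\begin{proof}
The word $U$ commutes with $a$, and $ab^ma^{-1}=b^{-1}a^mb$, $aba=bab$. So the
word (i) is equal to a word of the same length which begins with $b^{\pm1}$. The
identities
$$
b^la^sb^s=a^sb^sa^l,\qquad b^{-s}a^kb^s=a^sb^ka^{-s}
$$
turn the word (ii) into a word of the same length which begins with (i). Hence it
too is equal to a word of the same length which begins with $b^{\pm1}$.
\end{proof}

\begin{theorem}\label{upper}
For every $n\ge2$ we have $W_n(3/17)\le2.24^{\,n-1}$. In particular,
$v\le\log(17/3)$.
\end{theorem}

\begin{proof}
Give a word of length $K$ the weight $z^K$, and put
$$
z=\frac3{17},\qquad u=\sum_{k\ge1}z^k=\frac3{14},\qquad
y=\sum_{k\ge2}z^k=zu=\frac9{238}.
$$
Let $f_i$ be the total weight of the $i$-words (\ref{iword}) with $k_1>0$, and
let $o_i$ be the weight of those among them which have type III. Let $g_i^\pm$ be
the weight of the $(i+1)$-words $w$ for which $\sigma_iw\sigma_i^{\pm1}$ is
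normal. We prove by descending induction on $i$ that
\begin{equation}\label{ind}
f_i\le0.62,\qquad o_i\le0.088,\qquad g_i^+\le g^+:=0.845,\qquad
g_i^-\le g^-:=0.28 .
\end{equation}
This suffices. Indeed, cut a normal word before its first letter of index $1$,
then cut the initial part before its first letter of index $2$, and so on. The
word becomes a product of at most one $i$-word for each $i=n-1,\dots,1$, so
$W_n(z)\le\prod_{i<n}(1+2f_i)$.

For $i\ge n$ all four quantities vanish. Suppose that (\ref{ind}) holds for $i+1$
and $i+2$.

\smallskip
1. By mirror symmetry, the $(i+1)$-words $w$ fall into the following classes,
where $U$ stands for an arbitrary $(i+2)$-word.
\begin{center}
\begin{tabular}{l|l}
class & bound for its weight\\ \hline
$b^m$, with given $m$ & $z^{|m|}$\\
$b^mU$, with given $m$ & $1.24\,z^{|m|}$\\
$b^mUb^l$, with given $m,l$ & $g^{\sgn(ml)}z^{|m|+|l|}$\\
type III, with given first letter & $0.088$
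\end{tabular}
\end{center}
For a given first letter, the bounds for types II and III add up to
$u^2(g^++g^-)+0.088<0.14$. By Lemma \ref{forb}(i), a word $w$ of type I cannot
stand between $a$ and $a^{-1}$, and it can stand between $a$ and $a$ only if
$m\ne1$. Therefore
$$
g_i^-\le0.28,\qquad g_i^+\le0.28+2.24(2u-z)<0.845 .
$$

2. Call a word $\theta$ a \emph{tail} if it begins with $b^{\pm1}$ and $a\theta$
is an $i$-word. Let $T_\varepsilon$ be the weight of the tails which begin with
$b^\varepsilon$. A tail has one of the forms
$$
w,\qquad wa^k,\qquad wa^k\theta',
$$
where $w$ is an $(i+1)$-word, and $\theta'$ is a tail if $k>0$ and the mirror
image of a tail if $k<0$. The first form contributes at most $0.62$ to
$T_\varepsilon$. For the second form we multiply the bound for each class by
$z^{|k|}$ and sum over the pairs (class, $k$) permitted by Lemma \ref{forb}(i).
The contribution is at most $D_\varepsilon$, where
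$$
D_+=u(2.24\,y+0.28)=0.07815\ldots,\qquad D_-=u(2.24\,u+0.28)=0.16285\ldots
$$

In the third form let $b^s$ be the first letter of $\theta'$, and put
$\tau=s\sgn k$. For given $w,k,\tau$ the possible words $\theta'$ have weight at
most $T_\tau$. For given $\varepsilon,\tau$, Lemma \ref{forb}(ii) excludes some of
the pairs (class, $k$) counted in $D_\varepsilon$. The next table lists these
pairs and the sums of the corresponding terms of $D_\varepsilon$. In its first two
rows the lemma is applied with $U$ empty.
\begin{center}
\begin{tabular}{l|r|l|c|c|l}
$w$ & $s$ & $k$ & $\varepsilon$ & $\tau$ & sum of terms\\ \hline
$b^m$, $m\ge2$ & $-1$ & $k>0$ & $+$ & $-$ & $yu$\\
$b^m$, $m\ge2$ & $1$ & $k=1$ & $+$ & $+$ & $yz$\\
$b^mUb$ & $-1$ & $\sgn k=-\tau$ & $\pm$ & $\pm$ & $yu\,g^\varepsilon$\\
$b^mUb^l$, $l\ne1$ & $-1$ & $k=-1$ & $\pm$ & $+$ &
 $y(yg^\varepsilon+ug^{-\varepsilon})$\\
$bUb^{-1}$ & $1$ & $\sgn k=\tau$ & $+$ & $\pm$ & $yz\,g^-$\\
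$bUb^l$, $l\ne-1$ & $1$ & $k=1$ & $+$ & $+$ & $z^2(yg^-+ug^+)$
\end{tabular}
\end{center}
The signs $\pm$ are independent. For given $\varepsilon,\tau$ no pair is listed
twice, and the omitted terms add up to $E_{\varepsilon\tau}$, where
$$
E_{++}=0.02483\ldots,\quad E_{+-}=0.01681\ldots,\quad
E_{-+}=0.00951\ldots,\quad E_{--}=0.00226\ldots
$$
So the third form contributes at most
$\sum_\tau(D_\varepsilon-E_{\varepsilon\tau})T_\tau$, and
\begin{align*}
T_+&\le0.6982+(0.0534\,T_++0.0614\,T_-),\\
T_-&\le0.7829+(0.1534\,T_++0.1606\,T_-).
\end{align*}
The same inequalities hold if on the left we count tails of length at most $K+1$
and on the right tails of length at most $K$. For $T_+=0.81$ and $T_-=1.082$ the
two brackets are less than $0.1097$ and $0.2981$, so the right sides are less
than $0.81$ and $1.082$. Induction on $K$ gives $T_+\le0.81$ and $T_-\le1.082$.

\smallskip
3. An $i$-word with $k_1>0$ consists of $a^{k_1}$, possibly followed by a tail. It
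has type III exactly when the tail has the third form. Hence
$$
f_i\le u(1+0.81+1.082)<0.62,\qquad o_i\le u(0.1097+0.2981)<0.088,
$$
which completes the induction.
\end{proof}

\section{Action of the braid group on the free group}\label{action}

Let $F$ be the free group on $x_1,x_2,\dots$, whose elements we identify with
reduced words. The group $B_\infty$ acts faithfully on $F$ from the left
\cite{Art}:
$$
\sigma_i:\ x_i\mapsto x_{i+1},\quad x_{i+1}\mapsto x_{i+1}x_ix_{i+1}^{-1};
\qquad
\sigma_i^{-1}:\ x_i\mapsto x_i^{-1}x_{i+1}x_i,\quad x_{i+1}\mapsto x_i,
$$
and the other generators are fixed. We also write $\sh$ for the map
$x_i\mapsto x_{i+1}$. Let $H_k$ be the subgroup generated by all $\sigma_j$ with
$j\ge k$.

\begin{definition}
Write a reduced word as $s_0x_i^{k_1}s_1\cdots x_i^{k_r}s_r$, where $k_j\neq0$,
the words $s_j$ do not contain $x_i^{\pm1}$, and $s_1,\dots,s_{r-1}$ are
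nonempty. The words $s_j$ are its $i$-blocks. We denote by $\Pi(s)$ the set of
words whose first $1$-block $s_0$ equals $s$, and by $C_i$ the set of words
beginning with $x_i^{\pm1}$.
\end{definition}

If $j\ne i-1,i$, then $\sigma_j^{\pm1}$ fixes $x_i$ and preserves the subgroup
generated by the other letters. It therefore acts on each $i$-block separately,
and no letter $x_i^{\pm1}$ cancels. In particular it preserves a first letter
$x_i^{\pm1}$, and
\begin{equation}\label{blocks}
h\,\Pi(s)=\Pi(h(s))\qquad(h\in H_2).
\end{equation}
The next lemma is a form of Larue's argument \cite{Lar}.

\begin{lemma}\label{cone}
Every word in $\sigma_iC_{i+1}$ begins with $x_{i+1}x_i^{\pm1}$. Every word in
$\sigma_i^{-1}C_i$ begins with $x_i^{-1}x_{i+1}^{\pm1}$.
\end{lemma}

\begin{proof}
Decompose a word of $C_{i+1}$ into $(i+1)$-blocks. We have
$$
\sigma_i(x_{i+1}^{k_1}s_1x_{i+1}^{k_2}\cdots)=
x_{i+1}\,x_i^{k_1}\,(x_{i+1}^{-1}s_1'x_{i+1})\,x_i^{k_2}\cdots,
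$$
where $s_j'$ is $s_j$ with $x_i$ renamed $x_{i+1}$. The brackets between the
powers of $x_i$ are nontrivial and do not contain $x_i^{\pm1}$, so no letter
$x_i^{\pm1}$ cancels. The second statement follows in the same way from
$\sigma_i^{-1}(x_i^{k_1}s_1x_i^{k_2}\cdots)=
x_i^{-1}x_{i+1}^{k_1}(x_is_1'x_i^{-1})x_{i+1}^{k_2}\cdots$, where now $x_{i+1}$ is
renamed $x_i$.
\end{proof}

We use Dehornoy's theorem \cite{Deh,DDRW} in the following form. \emph{Every
braid in $B_\infty\setminus H_2$ is $\sigma_1$-positive or $\sigma_1$-negative.}
Here a braid is called $\sigma_1$-positive if it has a word containing $\sigma_1$
but not $\sigma_1^{-1}$, and $\sigma_1$-negative if it has a word containing
$\sigma_1^{-1}$ but not $\sigma_1$. It has a well-known consequence.

\begin{corollary}\label{stab}
If $\beta$ is $\sigma_1$-negative, then $\beta(x_1)$ begins with $x_1^{-1}$. The
stabilizer of $x_k$ in $H_k$ is $H_{k+1}$.
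\end{corollary}

\begin{proof}
The first statement follows from Lemma \ref{cone}, because $H_2$ preserves a
first letter $x_1^{\pm1}$. If $\beta\notin H_2$, then $\beta$ or $\beta^{-1}$ is
$\sigma_1$-negative, so $\beta(x_1)\ne x_1$. This proves the second statement for
$k=1$, and the shift gives the general case.
\end{proof}

We can now construct a separator of length two, whatever the number of strings.

\begin{lemma}\label{marker}
Put $t=\sigma_2^{-1}\sigma_1$. Suppose that
$$
g_0tg_1t\cdots tg_m=g_0'tg_1't\cdots tg_m',\qquad g_j,g_j'\in H_3 .
$$
Then $g_j'=h_j^{-1}g_jh_{j+1}$ for some $h_j\in H_4$ with $h_0=h_{m+1}=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{cone}, $\sigma_1C_2\subset\Pi(x_2)$. So for $g\in H_3$ formula
(\ref{blocks}) gives
$$
gt\,C_2\subset\Pi\big(x_2^{-1}g(x_3)x_2\big)\subset C_2 .
$$
The case $m=0$ is trivial. For $m\ge1$ apply both products to $x_2$ and compare
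the first $1$-blocks. We get $g_0(x_3)=g_0'(x_3)$, so $g_0'=g_0h_1$ with
$h_1\in H_4$ by Corollary \ref{stab}. Since $h_1$ commutes with $t$, we can cancel
$g_0t$ and obtain $g_1t\cdots tg_m=(h_1g_1')t\cdots tg_m'$. Induction on $m$
finishes the proof.
\end{proof}

\section{Logarithmic volume: the estimate from below}\label{below}

We count the points of two orbits in $F$. Fix a number $z$ with $0<z<1$.

\begin{definition}
Let $X$ and $Y$ be the orbits of $x_1$ and of $x_2x_1$ under $B_\infty$. For $w$
in $X$ (in $Y$), let $\|w\|$ be the least length of a braid word which takes $x_1$
(respectively $x_2x_1$) to $w$. For $S\subset F$ put
$$
\mu(S)=\sum_{w\in X\cap S}z^{\|w\|},\qquad \nu(S)=\sum_{w\in Y\cap S}z^{\|w\|}.
$$
\end{definition}

The two orbits are disjoint, since the action preserves the sum of exponents. For
each $w\in X\cup Y$ choose a braid word $\beta_w$ which realizes $\|w\|$.

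\begin{lemma}\label{finite}
If $z\le e^{-v}$, then $\mu(F)\le z^{-2}$.
\end{lemma}

\begin{proof}
Let $S\subset X$ be finite, and suppose first that $z<e^{-v}$. The braids
$\sh^2\beta_w$, $w\in S$, lie in $H_3$ and in different left cosets of $H_4$. By
Lemma \ref{marker}, for a given $m$ all products $g_0tg_1t\cdots g_{m-1}t$ with
factors $g_j$ chosen among these braids are different. They lie in one group
$B_n$, with $n$ independent of $m$. Hence $(z^2\mu(S))^m\le W_n(z)<\infty$ for all
$m$, and $z^2\mu(S)\le1$. By continuity this holds also for $z=e^{-v}$. It remains
to take the supremum over $S$.
\end{proof}

\begin{lemma}\label{self}
Suppose that $\lambda=1/z>2$ and $\mu(F)<\infty$. Then the number
$\varphi=\mu(F\setminus C_1)$ satisfies $0<\varphi<\lambda-1$ and
\begin{equation}\label{main}
\lambda\ \ge\ 3+\varphi+\frac1\varphi+
\frac{\lambda-1}{\lambda^2-2}\cdot\frac{3+2\varphi+1/\varphi}{(\lambda-1-\varphi)^2}.
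\end{equation}
\end{lemma}

\begin{proof}
Put
$$
p=\mu(F),\quad q=\mu(C_1),\quad L=\nu(F),\quad
\alpha=\mu(\Pi(x_2)),\quad\alpha'=\nu(\Pi(x_2)).
$$

1. The mirror automorphism preserves the stabilizer $H_2$ of $x_1$. So it induces
an involution of $X$ which preserves $\|\cdot\|$. If $\beta(x_1)\notin C_1$, then
$\beta$ is $\sigma_1$-positive by Dehornoy's theorem and Corollary \ref{stab}. The
involution then takes $\beta(x_1)$ to a word beginning with $x_1^{-1}$. Counting
also the word $x_1$ itself, we get
\begin{equation}\label{mirror}
q\ge1+\varphi,\qquad p\ge1+2\varphi .
\end{equation}

2. Let $\rho$ be either of the measures $\mu,\nu$. For a braid word $\beta$ of
length $k$ we have $\rho(\beta S)\ge z^k\rho(S)$. By (\ref{blocks}), the set
$\Pi(\sh w)$ is the image under $\sh\beta_w$ of $\Pi(x_2)$ if $w\in X$, and of
$\Pi(x_3x_2)$ if $w\in Y$. The sets $\Pi(\sh w)$ are pairwise disjoint, and
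$\Pi(\sh w)\subset C_{i+1}$ for $w\in C_i$. Summation over $w$ gives
\begin{align}
\rho(C_{i+1})&\ge\mu(C_i)\,\rho(\Pi(x_2)),\label{step}\\
\rho(F\setminus C_1)&\ge p\,\rho(\Pi(x_2))+L\,\rho(\Pi(x_3x_2)).\label{total}
\end{align}

3. Take $\rho=\mu$. By Lemma \ref{cone}, the set $\Pi(x_2)$ contains $\sigma_1C_2$
and, in addition, the word $x_2=\sigma_1(x_1)$. Together with (\ref{step}) this
gives $\alpha\ge z+z\mu(C_2)\ge z+zq\alpha$. Since $\alpha$ is finite, $zq<1$. By
(\ref{mirror}),
$$
d:=\lambda-1-\varphi>0,\qquad \alpha\ge1/d .
$$
Two applications of Lemma \ref{cone} give
$\sigma_1\sigma_2C_3\subset\sigma_1(x_3C_2)\subset\Pi(x_3x_2)$. Also
$\mu(C_3)\ge q\alpha^2$ by (\ref{step}). Now (\ref{total}) yields
\begin{equation}\label{phi}
\varphi\ge p\alpha+Lz^2q\alpha^2 .
\end{equation}
In particular, $\varphi>0$ and $L<\infty$.

\smallskip
4. Take $\rho=\nu$. The generator $\sigma_1$ maps $C_2$ injectively into
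$\Pi(x_2)$ and fixes the word $x_2x_1\in C_2$, whose weight is $1$. Therefore
$\alpha'\ge1+z(\nu(C_2)-1)\ge1-z+zq\alpha'$, and
$$
\alpha'\ge(\lambda-1)/d .
$$
Since $\sigma_1\sigma_2(x_2x_1)=x_3x_2$, we have $\nu(\Pi(x_3x_2))\ge z^2$.
Further, $\sigma_1^{-1}\sigma_2^{-1}(x_2x_1)=x_1^{-1}x_3x_2x_1$. The braids
$\sh\beta_w$, $w\in Y$, take this word to the different words
$x_1^{-1}(\sh w)x_1$, so $\nu(C_1)\ge z^2L$. With (\ref{total}) we obtain
$L\ge p\alpha'+2z^2L$, that is,
$$
Lz^2\ge\frac{p\alpha'}{\lambda^2-2}.
$$

5. Substitute these bounds and (\ref{mirror}) in (\ref{phi}):
$$
\varphi\ge\frac{1+2\varphi}d\left(1+\frac{\lambda-1}{\lambda^2-2}\cdot
\frac{1+\varphi}{d^2}\right).
$$
Multiplication by $d/\varphi$ gives (\ref{main}).
\end{proof}

The first three terms on the right of (\ref{main}), which come from the orbit $X$
alone, already give $\lambda\ge5$. The last term shows that $\log5$ is not the
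value of $v$.

\begin{theorem}\label{lower}
$v>\log5.1$.
\end{theorem}

\begin{proof}
Otherwise Lemmas \ref{finite} and \ref{self} apply with $\lambda=5.1$. On the
interval $0<\varphi<4.1$ the convex function $(4.1-\varphi)^{-2}$ lies above its
tangent at $\varphi=1$, which is $(1.1+2\varphi)/3.1^3$. We have
$4.1/(24.01\cdot3.1^3)>0.0057$. Since $4\varphi^2\ge8\varphi-4$, we also have
$$
\Big(3+2\varphi+\frac1\varphi\Big)(1.1+2\varphi)
=5.3+8.2\varphi+4\varphi^2+\frac{1.1}\varphi
\ge1.3+16.2\varphi+\frac{1.1}\varphi .
$$
Thus (\ref{main}) implies
$$
5.1\ge3.007+1.092\,\varphi+\frac{1.006}\varphi
\ge3.007+2\sqrt{1.092\cdot1.006}>3.007+2\cdot1.048=5.103,
$$
which is a contradiction.
\end{proof}

\section{Logarithmic volume: the passage to the limit}\label{limit}

\subsection{Dependence on the number of strings}

We shall cut a wide braid into narrow ones, leaving a separator on each side of
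every removed crossing. In this subsection the indices of generators may be any
integers.

\begin{definition}
Let $w=w_0\sigma_i^{\varepsilon_1}w_1\cdots\sigma_i^{\varepsilon_m}w_m$, where
$\varepsilon_j=\pm1$ and the words $w_j$ have no letters of index $i$. Let $l_j$
and $r_j$ be obtained from $w_j$ by keeping only the letters of index less than
$i$ and greater than $i$, respectively. The cut of $w$ at $i$ is the pair of words
$$
w^L=l_0(\sigma_i^{-1}\sigma_{i+1})l_1\cdots(\sigma_i^{-1}\sigma_{i+1})l_m,\qquad
w^R=r_0(\sigma_i^{-1}\sigma_{i-1})r_1\cdots(\sigma_i^{-1}\sigma_{i-1})r_m .
$$
\end{definition}

The total length of $w^L$ and $w^R$ exceeds the length of $w$ by $3m$.

\begin{lemma}\label{cut}
The braid represented by $w$ is determined by $i$, the sequence
$(\varepsilon_1,\dots,\varepsilon_m)$, and the braids represented by $w^L$ and
$w^R$.
\end{lemma}

\begin{proof}
Let $w'$ be another word with the same data. Apply Lemma \ref{marker} to $w^R$
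after the translation of indices $k\mapsto k-i+2$, and to $w^L$ after the
reflection $k\mapsto i+2-k$. We obtain
$$
r_j'=h_j^{-1}r_jh_{j+1},\qquad l_j'=e_j^{-1}l_je_{j+1},
$$
where $h_j$ involves only indices at least $i+2$, $e_j$ involves only indices at
most $i-2$, and both are trivial for $j=0$ and $j=m+1$. Letters on different sides
of $i$ commute, so $w_j'=(e_jh_j)^{-1}w_j(e_{j+1}h_{j+1})$ in the braid group. The
elements $e_jh_j$ commute with $\sigma_i$, and hence they cancel in the product
$w'$.
\end{proof}

\begin{theorem}\label{rate}
For every $n\ge1$
$$
v\le\Big(1+\frac3n\Big)v(B_{n+4})+\frac{\log2}n\le v(B_{n+4})+\frac6n .
$$
\end{theorem}

\begin{proof}
Fix $N>n$, and take a shortest word for a braid of length $K$ in $B_N$. Some
residue class modulo $n$ contains the indices of at most $K/n$ of its letters. Let
$i_1<i_2<\cdots$ be the members of this class in $[1,N-1]$. Cut the word at $i_1$,
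cut the resulting right word at $i_2$, and so on. We obtain at most $N$ words of
total length at most $(1+3/n)K$. The indices in each of them lie in a prescribed
interval of $n+3$ integers, so each represents an element of a copy of $B_{n+4}$.

By Lemma \ref{cut} the original braid is determined by the residue class, the
numbers of letters removed at the cuts, their signs, and these elements of
$B_{n+4}$. For $\delta>0$ there is $C\ge1$ such that, for all $k$, the group
$B_{n+4}$ has at most $Ce^{(v(B_{n+4})+\delta)k}$ elements of length at most $k$.
Summing also over the lengths of the new words, we get
$$
V(B_N,K)\le n\,(K+1)^N\,2^{K/n}\,(4K+1)^N\,C^N
e^{(v(B_{n+4})+\delta)(1+3/n)K}.
$$
Take logarithms, divide by $K$, and let $K\to\infty$, $\delta\to0$ and
$N\to\infty$ in this order. This gives the first inequality. The second follows
from Theorem \ref{upper}, because $3\log(17/3)+\log2<6$.
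\end{proof}

\subsection{Dependence on the length}

The separator $t$ determines the factors of a product only up to elements of
$H_4$. We now remove this ambiguity with a separator of length $2n+2$.

\begin{lemma}\label{fill}
There is a braid $\gamma\in B_n$ of length at most $2n-2$ such that the only
element of $B_n$ which fixes both $x_1$ and $\gamma(x_1)$ is the identity.
\end{lemma}

\begin{proof}
Put $\varepsilon_i=(-1)^{n-1-i}$, $\gamma_n=1$,
$\gamma_i=\sigma_i^{\varepsilon_i}\gamma_{i+1}\sigma_i^{\varepsilon_i}$ for $i<n$,
and $y_i=\gamma_i(x_i)$. We prove two statements by descending induction on $i$:
\begin{itemize}
\item[(a)] the $i$-blocks of $y_i$ generate $\langle x_{i+1},\dots,x_n\rangle$;
\item[(b)] both end letters of $y_i$ are $x_i^{\pm1}$ if $\varepsilon_i=-1$, and
neither is if $\varepsilon_i=1$.
\end{itemize}
They hold for $y_n=x_n$. If $\varepsilon_i=1$, then
$y_{i+1}=x_{i+1}^{k_0}s_1\cdots s_rx_{i+1}^{k_r}$, and
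$$
y_i=\sigma_i(y_{i+1})=x_{i+1}\,x_i^{k_0}\,(x_{i+1}^{-1}s_1x_{i+1})\cdots
(x_{i+1}^{-1}s_rx_{i+1})\,x_i^{k_r}\,x_{i+1}^{-1}.
$$
If $\varepsilon_i=-1$, then
$$
y_i=\sigma_i^{-1}(x_i^{-1}y_{i+1}x_i)
=x_i^{-1}x_{i+1}^{-1}x_i\cdot y'\cdot x_i^{-1}x_{i+1}x_i,
$$
where $y'$ is $y_{i+1}$ with $x_{i+1}$ renamed $x_i$. The end letters of $y'$ have
index at least $i+2$. In both cases the displayed word is reduced, and (a) and (b)
can be read from it.

Take $\gamma=\gamma_1$. A braid $h\in B_n$ which fixes $x_1$ lies in $H_2$ by
Corollary \ref{stab}, so it acts separately on the $1$-blocks of $y_1$. If it also
fixes $y_1$, it fixes each block. By (a) it then fixes $x_2,\dots,x_n$, so $h=1$.
\end{proof}

\begin{theorem}\label{length}
For all $n\ge2$ and $K\ge1$
$$
\frac{\log V(B_n,K)}{K+2n+2}\le v(B_{n+2}).
$$
Moreover, $v(B_n)<v(B_{n+2})$.
\end{theorem}

\begin{proof}
Put $g=\sh^2\gamma$ and $c=tgt\in B_{n+2}$. The length of $c$ is at most $2n+2$.
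Suppose that
$$
\beta_1c\,\beta_2c\cdots\beta_mc=\beta_1'c\,\beta_2'c\cdots\beta_m'c,
\qquad\beta_j,\beta_j'\in\sh^2B_n .
$$
By Lemma \ref{marker}, $\beta_1'=\beta_1h_1$ and $h_1g=gh_2$ with
$h_1,h_2\in H_4$. The element $h_1\in\sh^2B_n$ thus fixes $x_3$ and $g(x_3)$, and
$h_1=1$ by Lemma \ref{fill}. Cancelling $\beta_1c$ and repeating the argument, we
find $\beta_j=\beta_j'$ for all $j$.

So $B_{n+2}$ has at least $V(B_n,K)^m$ elements of length at most $m(K+2n+2)$,
which proves the first statement. In the same way,
$(z^{2n+2}W_n(z))^m\le W_{n+2}(z)$ for all $m$ and $0<z<1$. Hence
$W_n(z)\le z^{-2n-2}$ for $z<e^{-v(B_{n+2})}$. By monotone convergence $W_n$ is
finite at $z=e^{-v(B_{n+2})}$, and this means that $v(B_n)<v(B_{n+2})$.
\end{proof}

\section{Conclusion}

\subsection{The bilateral estimates}

We collect the results in one statement.

\begin{theorem}
The limit $v$ of the logarithmic volumes of the braid groups satisfies
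$$
\log5.1<v\le\log\frac{17}3 .
$$
For all $n\ge5$ and $K\ge1$
$$
0<v-v(B_n)\le\frac6{n-4},\qquad
\frac{\log V(B_n,K)}{K+2n+2}\le v\le\frac{\log V(B_n,K)}K+\frac6{n-4}.
$$
\end{theorem}

\begin{proof}
The first line combines Theorems \ref{upper} and \ref{lower}. The second follows
from Theorems \ref{rate} and \ref{length} and from (\ref{vol}).
\end{proof}

\begin{corollary}
For $n\ge5$ we have $\big|v-n^{-2}\log V(B_n,n^2)\big|\le6/(n-4)$. In particular,
there is an algorithm which computes $v$ with any prescribed accuracy.
\end{corollary}

\begin{proof}
Take $K=n^2$. Since $v<2$, we have $(2n+2)v/n^2\le6/(n-4)$, and the inequality
follows. The number $V(B_n,K)$ can be found by listing the words of length at most
$K$ and comparing their actions on $x_1,\dots,x_n$.
\end{proof}

\subsection{Remarks on the locally free approximation}

The limiting volumes of the locally free semigroup and group are $\log4$ and
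$\log7$ \cite{VNB}. Our estimates show that neither of them is the limiting volume
of the braid groups. For large $n$, alternating braids form an exponentially small
fraction of all braids of a given length. On the other side, the braid relation
lowers the growth rate by an amount which does not vanish as $n\to\infty$.

Two questions remain open. The first is whether $v$ has a closed expression, like
the one found in \cite{FG} for positive braids; the algorithm above is far too
slow to suggest one. The second is the true order of $v-v(B_n)$. We have proved
the bound $O(1/n)$, while for the locally free groups the corresponding difference
has order $1/n^2$.

\end{document}
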